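\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mer}{\mathfrak{m}}
\newcommand{\lon}{\mathfrak{l}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\title{The Newton polygon of the $A$-polynomial and\\ the $\SL(2,\C)$ Casson invariant are \#P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Newton polygon of the $A$-polynomial of a knot records boundary slopes of the knot and governs the number of $\SL(2,\C)$-characters of its Dehn fillings. We show that computing the length of a prescribed side of this polygon from a knot diagram is \#P-hard, and that deciding whether the side is present is NP-hard, already for hyperbolic pretzel knots of genus one. We also show that the $\SL(2,\C)$ Casson invariant of a triangulated closed hyperbolic 3-manifold is \#P-hard to compute. The proofs rest on an explicit determination of the ideal points of non-integral slope for a family of pretzel knots with arbitrarily many columns.
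\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Culler and Shalen \cite{CS}, the variety of $\SL(2,\C)$-characters has been one of the main tools for studying surfaces in a knot exterior and Dehn fillings of it. Much of the information used in these applications is carried by one convex polygon, the Newton polygon of the $A$-polynomial of Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS}. The slopes of its sides are boundary slopes. The lengths of its sides, taken with suitable multiplicities, are the weights of the Culler--Shalen seminorm. For a small knot this seminorm in turn gives the $\SL(2,\C)$ Casson invariant of most fillings, by a formula of Curtis \cite{Cu}.

These invariants have long been found difficult to compute, and they are known only in special families. Ohtsuki counted the ideal points of two-bridge knots \cite{Oh}. Mattman found the polygons of the $(-2,3,n)$ pretzel knots \cite{Ma}, and Garoufalidis and Mattman found their $A$-polynomials \cite{GM}. Chen described the character varieties of odd pretzel knots with three columns \cite{Ch}. Boden and Curtis computed the $\SL(2,\C)$ Casson invariant of Seifert fibered homology spheres and of surgeries on twist knots \cite{BC}.

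It is natural to ask whether the difficulty is intrinsic. For other invariants the answer is known. The Jones polynomial is \#P-hard by Jaeger, Vertigan and Welsh \cite{JVW}, and Kuperberg and Samperton showed that counting representations of knot groups and of 3-manifold groups into a fixed finite non-abelian simple group is \#P-hard (\cite{KS1}, \cite{KS2}). We are not aware of any such result for the $A$-polynomial or for the $\SL(2,\C)$ Casson invariant. The size of the $A$-polynomial does not settle the matter, since the length of a side, like the Casson invariant, is a single integer with polynomially many digits.

In this paper we answer the question for both. We prove in Theorem \ref{thm:polygon} that, given a knot diagram and a rational number, it is \#P-hard to compute the length of the side of the Newton polygon with that slope, and NP-hard to decide whether there is such a side. We prove in Theorem \ref{thm:casson} that it is \#P-hard to compute the $\SL(2,\C)$ Casson invariant from a triangulation, even for hyperbolic rational homology spheres. The knots involved are the pretzel knots
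\[
P(-1,\,2k_1+1,\,\dots,\,2k_n+1),
\]
and the closed manifolds are surgeries on them. By contrast, the Jones polynomial of a pretzel knot and the Casson--Walker invariant of a given surgery on it can be computed in polynomial time.

The reason for the hardness is easy to describe. At an ideal point of non-integral slope, each column of the diagram degenerates in one of two ways. The slope remembers the sum of the fractions $1/k_j$ over the columns of the first kind. The polygon therefore counts solutions of a subset sum problem for unit fractions, and this problem remains hard when the denominators are written in unary. The use of prime denominators to obtain hardness from unary rational input goes back at least to Wojtczak \cite{Wo}. The boundary slopes of pretzel knots are known from Hatcher and Oertel \cite{HO}. A boundary slope need not appear in the polygon \cite{CT}, however, and we need the exact lengths of the sides. So we work with the representations directly.

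After some preliminaries, we give equations for the representations and a product formula for the longitude in Section \ref{sec:rep}, and we solve them near infinity in Section \ref{sec:sides}. The two hardness theorems are proved in Sections \ref{sec:cover} and \ref{sec:casson}, and Section \ref{sec:examples} contains numerical examples. Our method does not decide whether the degree of the $A$-polynomial in $M$ alone is hard to compute, and it does not produce integral homology spheres.

\section{Preliminaries : Newton polygons and counting problems}\label{sec:prelim}

\subsection{The $A$-polynomial over Puiseux series}

Let $K$ be a knot in $S^3$ with meridian $\mer$ and preferred longitude $\lon$. For a representation of the knot group into $\SL(2,\C)$, the images of $\mer$ and $\lon$ have a common eigenvector, with eigenvalues $M$ and $L$. The \emph{$A$-polynomial} $A_K(M,L)$ is the square-free polynomial defining the one-dimensional part of the closure of the set of these pairs \cite{CCGLS}.

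We regard $M$ as an indeterminate and work over the algebraically closed field
\[
\F=\bigcup_{q\ge1}\C((M^{-1/q})).
\]
Put $m=M^2$ and $\tau=m+m^{-1}$. The \emph{degree} of a non-zero element of $\F$ is the exponent of $m$ in its leading term, and $\deg 0=-\infty$. We write $f\sim g$ if $f$ and $g$ have the same leading term.

By an \emph{$\F$-representation} we mean a representation of the knot group into $\SL(2,\F)$ for which $\mer$ has the eigenvalue $M$. Its \emph{slope} is
\[
\sigma=\deg L/\deg M=2\deg L .
\]
The set of pairs $(M,L)$ is constructible and is defined over $\C$, so it differs from the curve $A_K=0$ only by finitely many complex points. Hence the roots of $A_K(M,\cdot)$ in $\F$ are exactly the eigenvalues $L$ of the $\F$-representations.

\begin{defn}
For a rational number $\sigma$, let $\ell_K(\sigma)$ be the number of roots $L\in\F$ of $A_K(M,\cdot)$ with $2\deg L=\sigma$.
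\end{defn}

By the Newton--Puiseux theorem, $\ell_K(\sigma)$ is the length, measured along the $L$-axis, of the side of the Newton polygon parallel to the Newton segment of $L-M^\sigma$. We call it the \emph{length of the side of slope $\sigma$}. It is zero if there is no such side. If $M$ is given the weight $x>0$ and $L$ the weight $y$, then the weighted degree of $A_K$ is
\begin{equation}\label{eq:weighted}
C_K\,x+\sum_\sigma \ell_K(\sigma)\max(y,\sigma x)
\end{equation}
for a constant $C_K$.

\subsection{Counting problems}

Hardness is always meant with respect to polynomial time Turing reductions. A knot is given by a diagram, so the twist numbers of a pretzel knot are written in unary. Rational numbers are written in binary.

Let $\cE$ be a family of three-element subsets of a set $V$ with $3v$ elements. An \emph{exact cover} is a subfamily which partitions $V$. Deciding whether an exact cover exists is NP-complete \cite{GJ}. Counting exact covers is \#P-hard. Indeed, counting the perfect matchings of a bipartite graph is \#P-hard \cite{Va}, and doubling each vertex on one side turns edges into triples and perfect matchings into exact covers. We always assume that every element of $V$ lies in a member of $\cE$.

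We will also use Linnik's theorem \cite{Li}: there is an absolute constant $C$ such that every invertible residue class modulo $q\geq2$ contains a prime less than $q^C$.

\section{Representations of a pretzel knot group}\label{sec:rep}

In this section $n$ is even and $K=P(2k_0+1,\dots,2k_n+1)$, with indices taken modulo $n+1$. For three columns, the description below is a form of the one in \cite{Ch}.

\subsection{The knot group}

Orient $K$ so that all the arcs joining consecutive columns run from left to right. Let $x_j$ and $w_j$ be the meridians of the upper and lower arcs which enter the $j$-th column from the left. The loop $y_j=x_jx_{j+1}^{-1}$ encircles that column, and a full twist acts by conjugation by $y_j$. With the appropriate convention for the sign of a twist, the knot group is generated by the $x_j$ and $w_j$ with the relations
\begin{equation}\label{eq:rel}
w_{j+1}=y_j^{k_j}\,x_j\,y_j^{-k_j},\qquad w_j=y_j^{k_j+1}\,x_{j+1}\,y_j^{-k_j-1}.
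\end{equation}
Given the first relation, the second is equivalent to $w_jx_j=w_{j+1}x_{j+1}$. We denote this common element by $z$.

The element $y_{j+1}^{-k_{j+1}-1}y_j^{k_j}$ conjugates $x_j$ to $x_{j+2}$. Up to powers of meridians it is the Wirtinger word read along the knot between these two arcs, and it is null-homologous. Thus the product of these elements for $j=0,2,\dots,2n$, taken from right to left, is a preferred longitude $\lon$ commuting with $\mer=x_0$. (Compare \cite{Tr}.)

\subsection{Column variables}

Fix an $\F$-representation, and denote an element and its image by the same letter. Put
\[
t=\tr z,\qquad s_j=\tr y_j .
\]
Define polynomials $S_k(s)$ for $k\in\Z$ by $S_0=0$, $S_1=1$ and $S_{k+1}=sS_k-S_{k-1}$. If $y\in\SL(2,\F)$ has trace $s$, then
\begin{equation}\label{eq:CH}
y^k=S_{k+1}I-S_k\,y^{-1},\qquad y^{k+1}=S_{k+1}\,y-S_kI .
\end{equation}
When we discuss a single column we often drop the index $j$ and write $k=k_j$, $s=s_j$ and $S_k=S_k(s)$. We set
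\[
T=S_{k+1}-S_k,\qquad N(\xi)=\xi S_{k+1}-S_k,\qquad D(\xi)=\xi S_k-S_{k+1},\qquad h_j(\xi)=\frac{N(\xi)}{D(\xi)} .
\]
For $s=u+u^{-1}$ we have $S_k=(u^k-u^{-k})/(u-u^{-1})$ and $T=(u^{k+1}+u^{-k})/(u+1)$.

\begin{lem}\label{lem:column}
Every column satisfies
\begin{equation}\label{eq:column}
t-2=(\tau-s)\,T^2 .
\end{equation}
If $t=\zeta+\zeta^{-1}$, then equation \eqref{eq:column} implies
\begin{equation}\label{eq:ND}
(s-2)N(m)D(m)=m(t-\tau),\qquad (s-2)N(\zeta)D(\zeta)=\zeta(t-\tau)T^2 .
\end{equation}
\end{lem}

\begin{proof}
The trace of $z=y_j^kx_jy_j^{-k-1}x_j$ is a polynomial in $\tr x_j=\tr x_{j+1}$ and $s$. So we may assume that $y_j=\mathrm{diag}(u,u^{-1})$ with $u\neq\pm1$. Let $\alpha$ and $\delta$ be the diagonal entries of $x_j$. From $\tr(y_j^{-1}x_j)=\tr x_j=M+M^{-1}$ we get $\alpha=u\delta$ and $\alpha\delta-1=(\tau-s)/(s+2)$. Hence
\[
t=2\alpha\delta+(\alpha\delta-1)(u^{2k+1}+u^{-2k-1})=2+(\tau-s)T^2 .
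\]
Next, $N(\xi)D(\xi)=\xi\big((\xi+\xi^{-1}-2)S_kS_{k+1}-T^2\big)$ and $(s-2)S_kS_{k+1}=T^2-1$. Therefore
\[
(s-2)N(\xi)D(\xi)=\xi\big((\xi+\xi^{-1}-s)T^2-(\xi+\xi^{-1}-2)\big).
\]
Putting $\xi=m$ and $\xi=\zeta$ and using \eqref{eq:column} gives \eqref{eq:ND}.
\end{proof}

\begin{prop}\label{prop:rep}
Let $\zeta\in\F^*$ be different from $\pm1$ and $m^{\pm1}$, and let $t=\zeta+\zeta^{-1}$. The conjugacy classes of $\F$-representations with $\tr z=t$ correspond bijectively to the tuples $(s_0,\dots,s_n)$ which satisfy \eqref{eq:column} for every column together with
\begin{equation}\label{eq:close}
\prod_{j=0}^n h_j(\zeta)=1 .
\end{equation}
These representations are irreducible.
\end{prop}

\begin{proof}
Note that \eqref{eq:column} and \eqref{eq:ND} force $T$, $N(\zeta)$ and $D(\zeta)$ to be non-zero. Conjugate so that $z=\mathrm{diag}(\zeta,\zeta^{-1})$. The condition that $x_j$ and $w_j=zx_j^{-1}$ both have trace $M+M^{-1}$ means that
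\begin{equation}\label{eq:matrices}
x_j=\begin{pmatrix}\zeta\delta&p_j\\ q_j&\delta\end{pmatrix},\qquad
w_j=\begin{pmatrix}\zeta\delta&-\zeta p_j\\ -q_j/\zeta&\delta\end{pmatrix},\qquad
\delta=\frac{M+M^{-1}}{1+\zeta},\qquad p_jq_j=\frac{\tau-t}{t+2}.
\end{equation}
Since $p_jq_j\neq0$, the matrices $z$ and $x_j$ have no common eigenvector. Up to conjugation by a diagonal matrix, the $x_j$ are determined by the ratios $\theta_j=p_j/p_{j+1}$, which are subject only to $\prod\theta_j=1$. Moreover
\begin{equation}\label{eq:theta}
\tr y_j=2+\frac{t-\tau}{t+2}\,(\theta_j+\theta_j^{-1}-2).
\end{equation}
It remains to impose $w_{j+1}y_j^k=y_j^kx_j$. We have $w_{j+1}y_j^{-1}=w_j$ and $y_j^{-1}x_j=x_{j+1}$, so by \eqref{eq:CH} this relation reads
\[
S_{k+1}(w_{j+1}-x_j)=S_k(w_j-x_{j+1}).
\]
The diagonal entries of both sides vanish, and each off-diagonal entry gives $N(\zeta)=\theta_jD(\zeta)$. So a representation has $\theta_j=h_j(\zeta)$. It satisfies \eqref{eq:close} and is determined up to conjugacy by the $s_j$.

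Conversely, given a solution $(s_j)$, put $\theta_j=h_j(\zeta)$. Since $N(\zeta)-D(\zeta)=(\zeta+1)T$, the second identity in \eqref{eq:ND} gives
\[
\theta_j+\theta_j^{-1}-2=\frac{(t+2)(s_j-2)}{t-\tau}.
\]
Hence $\tr y_j=s_j$ by \eqref{eq:theta}, and all the relations hold.
\end{proof}

\begin{rmk}\label{rmk:dual}
The first half of the proof is valid over $\F[\epsilon]/(\epsilon^2)$. Suppose that $(\zeta,s_0,\dots,s_n)$ is a solution of \eqref{eq:column} and \eqref{eq:close} with non-zero Jacobian. Then every first order deformation of the representation which fixes $M$ is a conjugation.
\end{rmk}

\subsection{The longitude}

Choose eigenvectors $v_j$ of $x_j$ and $v_j'$ of $w_j$ for the eigenvalue $M$. By \eqref{eq:rel} there are $f_j,g_j\in\F^*$ with
\[
y_j^{k_j}v_j=f_j\,v'_{j+1},\qquad y_j^{k_j+1}v_{j+1}=g_j\,v'_j .
\]
Since $n+1$ is odd, our expression for $\lon$ gives
\begin{equation}\label{eq:fg}
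L=\prod_{j=0}^n f_j/g_j .
\end{equation}
Put $d_j=\det(v_j,v_j')$. Using \eqref{eq:CH} we compute
\begin{align*}
f_jd_{j+1}&=\det(v_{j+1},\,y_j^kv_j)=m^{-1}N(m)\det(v_{j+1},v_j),\\
g_jd_j&=\det(v_j,\,y_j^{k+1}v_{j+1})=m^{-1}D(m)\det(v_{j+1},v_j).
\end{align*}
If some $d_j$ vanishes, then $z=w_jx_j$ has the eigenvalue $m$, so that $t=\tau$. Otherwise we divide the two lines and multiply over $j$. We obtain:

\begin{prop}\label{prop:long}
If $t\ne\tau$, then $L=\prod_{j=0}^n h_j(m)$.
\end{prop}

\begin{exam}[Trefoil knot]
For $P(1,1,1)$ we have $k_j=0$ and $h_j(\xi)=-\xi$. Equation \eqref{eq:close} is $\zeta^3=-1$, and Proposition \ref{prop:long} gives the familiar relation $L=-M^6$.
\end{exam}

\section{Sides of non-integral slope}\label{sec:sides}

From now on
\[
K=P(-1,\,2k_1+1,\,\dots,\,2k_n+1),\qquad n\geq2\text{ even},\qquad k_j\geq n\ \text{ for } 1\le j\le n .
\]
The column $j=0$ has $k_0=-1$, $T=1$, $s_0=\tau+2-t$ and $h_0(\xi)=-1/\xi$. For the other columns, $T$ and $S_{k+1}$ are monic of degree $k$ in $s$.

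\subsection{The case $\deg t\le1$}

\begin{prop}\label{prop:small}
An $\F$-representation with $\deg t\leq1$ has $\deg L\in\Z$.
\end{prop}

\begin{proof}
For $j\geq1$ we have either $\deg s\le0$ or $s\sim m$, since otherwise the right-hand side of \eqref{eq:column} has degree greater than $1$. There are three cases.

\smallskip
(1) Suppose $\deg(t-\tau)=1$. By \eqref{eq:ND}, the product $(s-2)N(m)D(m)$ has degree $2$. If $\deg s\le0$, its factors have degrees at most $0$, $1$ and $1$, and so $\deg h_j(m)=0$. If $s\sim m$, then $\deg N(m)=k+1$, and so $\deg h_j(m)=2k+1$. Now apply Proposition \ref{prop:long}.

\smallskip
(2) Suppose $\deg(t-\tau)<1$ and $t\neq\tau$. Then $z$ has an eigenvalue $\zeta\sim m$, and Propositions \ref{prop:rep} and \ref{prop:long} give $L=\prod h_j(m)/h_j(\zeta)$. The factor with $j=0$ has degree $0$. By \eqref{eq:ND},
\[
\frac{h_j(m)}{h_j(\zeta)}=\frac{\zeta T^2}{m}\left(\frac{N(m)}{N(\zeta)}\right)^2=\frac{m}{\zeta T^2}\left(\frac{D(\zeta)}{D(m)}\right)^2 .
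\]
If $s\sim m$, then $N(m)\sim N(\zeta)$ and the degree is $2k$. If $\deg s\le0$, then $\deg T=0$ by \eqref{eq:column}, so $S_{k+1}$ or $S_k$ has degree $0$. Accordingly $N(m)\sim N(\zeta)$ or $D(m)\sim D(\zeta)$, and the degree is $0$.

\smallskip
(3) Suppose $t=\tau$. Then \eqref{eq:matrices} holds with $\zeta=m$, the diagonal entries are $M$ and $M^{-1}$, and $p_jq_j=0$. We may take all $v_j$ and $v_j'$ with first coordinate $1$, so that $v_j=\big(1,\,q_j/(M-M^{-1})\big)$. Then \eqref{eq:CH} gives
\[
f_j=T-S_k\,\frac{p_{j+1}q_j}{m-1},\qquad g_j=T+S_{k+1}\,\frac{p_jq_{j+1}}{m-1}.
\]
One of $p_{j+1}q_j$ and $p_jq_{j+1}$ is zero, and their sum is $2-s$. For $j=0$ we have $s=2$, so $f_0=g_0=1$. If $\deg s\le0$, then $\deg T=0$ and $f_j\sim T\sim g_j$. If $s\sim m$, divide \eqref{eq:column} by $m^{2k+1}$ and view it as an equation in $U=s/m$. Modulo terms of negative degree it is $(1-U)U^{2k}=0$, and $U=1$ is a simple root. By Hensel's lemma $s$ lies in $\C((m^{-1}))$. So do $f_j$ and $g_j$, which therefore have integral degrees. Now apply \eqref{eq:fg}.
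\end{proof}

\subsection{The case $\deg t>1$}

For a subset $\cB\subset\{1,\dots,n\}$ with complement $\cA$ we write
\[
b=|\cB|,\qquad a=\sum_{j\in\cA}\frac1{2k_j},\qquad W=\sum_{j\in\cB}k_j,\qquad \gamma=\frac{b-1}{1-a}.
\]
Since $a\le(n-b)/2n$, we have $1\le\gamma<n$ whenever $b\geq2$.

Consider an $\F$-representation with $\omega=\deg t>1$. Let $\zeta\sim t$ be an eigenvalue of $z$, and put $\nu_j=\deg s_j$ for $j\geq1$. By \eqref{eq:column} we have $\nu_j>0$, and if $\nu_j>1$ then $\nu_j=\omega/(2k_j+1)$. In particular $\nu_j<\omega$, so $h_j(\zeta)\sim s_j$. Equation \eqref{eq:close} gives
\[
\nu_1+\dots+\nu_n=\omega .
\]
As $\nu_j\le\max\big(1,\omega/(2n+1)\big)$, this forces $\omega\le n$ and $\nu_j\le1$. So \eqref{eq:column} leaves exactly two possibilities for each column:
\[
\nu_j=\frac{\omega-1}{2k_j}<1\qquad\text{or}\qquad s_j\sim m .
\]
Let $\cB$ be the set of columns of the second kind. We call it the \emph{type} of the representation. Then $\omega=b+a(\omega-1)$, so $\omega-1=\gamma$ and $b\geq2$.

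We have $\deg N(m)=1+k_j\nu_j$, so \eqref{eq:ND} gives $\deg h_j(m)=(2k_j+1)\nu_j-\gamma$. This is $\nu_j$ for $j\in\cA$ and $\nu_j+2k_j-\gamma$ for $j\in\cB$. By Proposition \ref{prop:long},
\[
\deg L=-1+\omega+2W-b\gamma=2W-(b-1)\gamma .
\]
Thus the slope of a representation of type $\cB$ is
\begin{equation}\label{eq:slope}
\sigma(\cB)=4W-\frac{2(b-1)^2}{1-a}.
\end{equation}

Conversely, fix $\cB$ with $b\geq2$. Put $\nu_j=\gamma/2k_j$ for $j\in\cA$ and $\nu_j=1$ for $j\in\cB$, and substitute $\zeta=m^{1+\gamma}Z$ and $s_j=m^{\nu_j}U_j$, where $Z$ and the $U_j$ are to have degree $0$. Divide each of the equations \eqref{eq:column} and \eqref{eq:close} by the appropriate power of $m$. Modulo terms of negative degree they become
\begin{equation}\label{eq:binomial}
U_j=1\quad(j\in\cB),\qquad U_j^{2k_j}=Z\quad(j\in\cA),\qquad \prod_{j\in\cA}U_j=-Z .
\end{equation}
This is a binomial system whose exponent matrix has determinant $\pm(1-a)\prod_{j\in\cA}2k_j\neq0$. The number of its solutions in non-zero complex numbers is the absolute value of this determinant, and the Jacobian is non-zero at each of them. By Hensel's lemma each solution lifts uniquely to $\F$. Together with Propositions \ref{prop:rep} and \ref{prop:small} and Remark \ref{rmk:dual}, we obtain:

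\begin{thm}\label{thm:types}
Every $\F$-representation of non-integral slope has a type $\cB$ with $|\cB|\geq2$. For each $\cB$ with $|\cB|\geq2$ there are exactly
\[
(1-a)\prod_{j\in\cA}2k_j
\]
conjugacy classes of type $\cB$, one for each solution of \eqref{eq:binomial}. They are irreducible, they have slope $\sigma(\cB)$, and they have no non-trivial first order deformation which fixes $M$.
\end{thm}

\subsection{Distinct eigenvalues}

To pass from representations to roots of $A_K$ we must know when two of them have the same $L$. From now on $Z$ and $U_j$ denote the complex numbers in \eqref{eq:binomial}. Let $c_\kappa$ be the number of $j\geq1$ with $k_j=\kappa$.

\begin{defn}
The knot $K$ is \emph{separated} if $k_j\geq n^2$ for all $j\geq1$, and the fractions $i/\kappa$ with $1\le i\le c_\kappa$ are pairwise distinct.
\end{defn}

\begin{prop}\label{prop:distinct}
Suppose $K$ is separated, and consider two representations whose types have the same $b$ and the same $a$. They have the same $L$ if and only if, for every $\kappa$, they have the same multiset $\{U_j: j\in\cA,\ k_j=\kappa\}$.
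\end{prop}

\begin{proof}
Equations \eqref{eq:column} and \eqref{eq:close} and the formula for $L$ are unchanged when columns with equal $k_j$ are permuted. So equal multisets give equal values of $L$, by the uniqueness in Hensel's lemma.

For the converse, write $f\equiv g$ if $\deg(f/g-1)\le-\frac12$. For $j\in\cB$ we have $s_j\equiv m$ and $h_j(\zeta)\equiv m$, and \eqref{eq:ND} gives $h_j(m)\equiv m^{2k_j+2}/\zeta$. For $j\in\cA$ write $s_j=u_j+u_j^{-1}$ with $u_j\sim s_j$. Since $\deg u_j^{2k_j}=\gamma\geq1$ and $\deg u_j\le\frac12$, we have $h_j(\zeta)\equiv h_j(m)\equiv u_j$, and \eqref{eq:column} becomes
\[
V_j^{2k_j}\equiv\zeta/m,\qquad\text{where } V_j=u_j(1+u_j^{-1})^{-1/k_j}.
\]
Hence \eqref{eq:close} and Proposition \ref{prop:long} give
\begin{equation}\label{eq:approx}
m^b\prod_{j\in\cA}u_j\equiv-\zeta,\qquad L\equiv m^{2W}(\zeta/m)^{1-b}.
\end{equation}
Put $Y=\zeta/(Zm)$. Then $Y\sim m^\gamma$, and we take its fractional powers with leading coefficient $1$. We have $V_j\equiv U_jY^{1/2k_j}$. By the second relation in \eqref{eq:approx}, the element $L$ determines $Y$ up to $\equiv$.

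Lagrange inversion applied to $u_j^{-1}=V_j^{-1}(1+u_j^{-1})^{-1/k_j}$ gives
\[
\log(u_j/V_j)=\sum_{i\geq1}\beta_{k_j,i}\,V_j^{-i},\qquad \beta_{\kappa,i}=-\frac1i\binom{-i/\kappa}{i}\neq0 .
\]
So the first relation in \eqref{eq:approx} says that, up to terms of degree at most $-\frac12$,
\begin{equation}\label{eq:powersums}
\sum_\kappa\sum_{i\geq1}\beta_{\kappa,i}\Big(\sum_{j\in\cA,\ k_j=\kappa}U_j^{-i}\Big)Y^{-i/2\kappa}=\log\big(Y^{1-a}m^{1-b}\big).
\end{equation}
If the two representations have the same $L$, then both satisfy \eqref{eq:powersums} with the same $Y$.

Suppose their multisets differ for some $\kappa$. The multisets consist of at most $c_\kappa$ non-zero numbers, so the inner sums differ for some $i\le c_\kappa$. Among all pairs $(\kappa,i)$ for which the inner sums differ, take one with $i/\kappa$ least. It has $i\le c_\kappa$, and it is unique because $K$ is separated. The difference of the two left-hand sides of \eqref{eq:powersums} then has degree exactly $-i\gamma/2\kappa$. This exceeds $-n^2/2\kappa\geq-\frac12$, a contradiction.
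\end{proof}

Fix a type, and let $i_\kappa$ be the number of $j\in\cA$ with $k_j=\kappa$. We count the solutions of \eqref{eq:binomial} up to permutations of equal columns. Consider the space whose points consist of a number $Z\in\C^*$ and, for each $\kappa$, a multiset of $i_\kappa$ roots of $U^{2\kappa}=Z$. It is a covering space of $\C^*$ of degree $\prod_\kappa\binom{2\kappa+i_\kappa-1}{i_\kappa}$. A component of degree $d$ is a copy of $\C^*$, on which the function $-Z^{-1}\prod U_j$ is a monomial of exponent $(a-1)d$. So this function takes the value $1$ exactly $(1-a)d$ times on the component. We obtain:

\begin{thm}\label{thm:length}
Let $K$ be separated and let $\sigma\notin\Z$. Suppose that all types $\cB$ with $\sigma(\cB)=\sigma$ have the same $b$ and the same $a$. Then
\[
\ell_K(\sigma)=(1-a)\sum_{(i_\kappa)}\ \prod_\kappa\binom{2\kappa+i_\kappa-1}{i_\kappa},
\]
where the sum is over the distinct vectors $(i_\kappa)$ arising from these types.
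\end{thm}

The hypothesis on $b$ and $a$ is easy to arrange.

\begin{lem}\label{lem:read}
Suppose that $k_1,\dots,k_n$ are multiples of an integer $G\geq4n^3$. Then
\[
\sigma(\cB)=4W-2(b-1)^2-\phi,\qquad 0\le\phi=\frac{2(b-1)^2a}{1-a}<\frac12 .
\]
In particular $\sigma(\cB)$ determines $W$, $b$ and $a$, and it is not an integer if $a>0$.
\end{lem}

\begin{proof}
The bound on $\phi$ follows from $a\le n/2G\le1/8n^2$. The integer $4W-2(b-1)^2$ determines $W$ and $b$, since $G$ divides $W$ and $2(b-1)^2<4G$. Then $\phi$ determines $a$.
\end{proof}

\begin{rmk}\label{rmk:hyp}
For $n\geq4$ the knot $K$ is hyperbolic. It has genus one and determinant greater than $3$, so it is not a torus knot. A Montesinos knot of length at least three which is not a torus knot is hyperbolic \cite{Oe}.
\end{rmk}

\section{Exact covers and the Newton polygon}\label{sec:cover}

\subsection{Unit fractions}\label{subsec:unit}

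Let $(V,\cE)$ be an instance of the exact cover problem. There are at most $2^{|\cE|}$ exact covers, so it is enough to count them modulo each of the first $|\cE|$ odd primes. Fix such a prime $\varpi$.

We choose distinct primes $\pi_x$ for $x\in V$, then $d_E$ for $E\in\cE$, and one more prime $d_*$. All of them are to be congruent to $1$ modulo $\varpi$, and we require
\[
d_E\sum_{x\in E}\frac{\Pi_E}{\pi_x}\equiv1\pmod{\Pi_E},\qquad\text{where }\Pi_E=\prod_{x\in E}\pi_x .
\]
By Linnik's theorem these primes can be taken polynomially bounded, and so they can be found in polynomial time. To make them distinct, one prescribes distinct non-zero residues modulo an auxiliary prime. They are all at least $7$. The congruence says that there is an integer $c_E$ with
\begin{equation}\label{eq:gadget}
\frac1{\Pi_Ed_E}+\frac{c_E}{d_E}=\sum_{x\in E}\frac1{\pi_x}.
\end{equation}
It satisfies $0<c_E<d_E$ and $c_E\equiv2\pmod\varpi$.

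The \emph{block} of $E$ consists of the number $\Pi_Ed_E$ and $c_E$ copies of $d_E$. Let $l_1,\dots,l_n$ be the list made of all the blocks and two or three copies of $d_*$, so that $n$ is even. Its length and its entries are polynomially bounded.

\begin{lem}\label{lem:cover}
A subset $\cA\subset\{1,\dots,n\}$ satisfies $\sum_{j\in\cA}1/l_j=\sum_{x\in V}1/\pi_x$ if and only if it is the union of the blocks of an exact cover.
\end{lem}

\begin{proof}
Suppose $\cA$ contains $\epsilon_E\in\{0,1\}$ copies of $\Pi_Ed_E$, $i_E$ copies of $d_E$ and $i_*$ copies of $d_*$. By \eqref{eq:gadget} the equation reads
\[
\sum_E\epsilon_E\sum_{x\in E}\frac1{\pi_x}+\sum_E\frac{i_E-\epsilon_Ec_E}{d_E}+\frac{i_*}{d_*}=\sum_{x\in V}\frac1{\pi_x}.
\]
The primes $d_E$ and $d_*$ cannot occur in the denominator of the left-hand side, so $i_E=\epsilon_Ec_E$ and $i_*=0$. Every $\pi_x$ must occur, so every $x$ is covered at least once. Comparing the sizes of the two sides, it is covered exactly once. The converse is immediate from \eqref{eq:gadget}.
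\end{proof}

\subsection{The reduction}

Let $G$ be the least power of $\varpi$ with $G\geq4n^3$, and let $K$ be the pretzel knot with $k_j=Gl_j$. It has polynomially many crossings, and it is hyperbolic by Remark \ref{rmk:hyp}. It is separated, because the fractions $1/(\Pi_Ed_E)$, $i/d_E$ for $i\le c_E$, and $i/d_*$ for $i\le3$ are in lowest terms. Put
\[
a_0=\frac1{2G}\sum_{x\in V}\frac1{\pi_x},\qquad \sigma_{W,b}=4W-\frac{2(b-1)^2}{1-a_0},
\]
where $2\le b\le n$ and $W$ runs over the multiples of $G$ between $0$ and $\sum k_j$. These are polynomially many distinct numbers, and none is an integer.

By Lemmas \ref{lem:read} and \ref{lem:cover}, the types whose slope is one of the $\sigma_{W,b}$ are exactly those for which $\cA$ is the union of the blocks of an exact cover. Here $b\geq2$ holds automatically, because $\cB$ contains the copies of $d_*$. So Theorem \ref{thm:length} gives
\begin{equation}\label{eq:total}
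\sum_{W,b}\ell_K(\sigma_{W,b})=(1-a_0)\sum_{\text{exact covers }\mathcal C}\ \prod_{E\in\mathcal C}2G\Pi_Ed_E\binom{2Gd_E+c_E-1}{c_E}.
\end{equation}
The factor belonging to $E$ is
\[
(2G)^2\cdot\frac{\Pi_Ed_E^2}{c_E}\prod_{0<i<c_E}\Big(1+\frac{2Gd_E}{i}\Big).
\]
Since $G$ is a power of $\varpi$ greater than $c_E$, each $2Gd_E/i$ has positive $\varpi$-adic valuation. Hence this factor divided by $(2G)^2$ is a $\varpi$-adic unit congruent to $1/2$. Every exact cover has $v$ members. Therefore the sum \eqref{eq:total}, multiplied by $2^v(2G)^{-2v}(1-a_0)^{-1}$, is congruent modulo $\varpi$ to the number of exact covers.

\begin{thm}\label{thm:polygon}
The following hold even when $K$ is restricted to hyperbolic pretzel knots of genus one, given by their standard diagrams.
\begin{enumerate}
\item[(a)] Given $K$ and a rational number $\sigma$, it is \#P-hard to compute the length $\ell_K(\sigma)$ of the side of slope $\sigma$ of the Newton polygon of $A_K$.
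\item[(b)] It is NP-hard to decide whether the polygon has a side of slope $\sigma$.
\item[(c)] Given $K$ and integer weights for $M$ and $L$, it is \#P-hard to compute the weighted degree of $A_K$.
\end{enumerate}
\end{thm}

\begin{proof}
We have just proved (a). For (b), note that \eqref{eq:total} is non-zero if and only if there is an exact cover. For (c), let $\Delta$ be the product of the primes $\pi_x$, $d_E$ and $d_*$. By Theorem \ref{thm:types} and \eqref{eq:slope}, every slope of $K$ has denominator at most $2G\Delta$, and so does every $\sigma_{W,b}$. Distinct such numbers differ by at least $\eta=(2G\Delta)^{-2}$. So the values of \eqref{eq:weighted} at $y/x=\sigma_{W,b}$ and $y/x=\sigma_{W,b}\pm\eta$ determine $\ell_K(\sigma_{W,b})$.
\end{proof}

\section{The $\SL(2,\C)$ Casson invariant}\label{sec:casson}

Let $\Sigma$ be a closed orientable 3-manifold with a Heegaard splitting of genus at least two. The irreducible characters of the two handlebodies form smooth subvarieties of half the dimension in the smooth variety of irreducible characters of the surface. Curtis's invariant $\lambda_{\SL(2,\C)}(\Sigma)$ is the sum of the intersection multiplicities at the isolated points of their intersection (\cite{Cu}, \cite[Section 2]{BC}). The intersection is the scheme of irreducible characters of $\pi_1(\Sigma)$ \cite{AM}, and the multiplicity at an isolated point is the length of its local ring \cite[Proposition 8.2]{Fu}.

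\subsection{An approximate surgery formula}

Curtis's surgery formula is stated for small knots, so we prove a substitute with an error term. In this subsection $K$ is any knot, given by a diagram with $c$ crossings. For coprime $P$ and $Q$, let $K(P,Q)$ be the Dehn filling which kills $\mer^P\lon^Q$.

Let $\cX$ be the scheme of irreducible characters of the knot group. Let $X_i$ be its one-dimensional components, and let $e_i$ be the length of the local ring at the generic point of $X_i$. If $\tr\mer$ is not identically $\pm2$ on $X_i$, a choice of the eigenvalue $M$ defines a double cover $C_i$ of the smooth projective model of $X_i$. The curve $C_i$ may be disconnected, and $M$ and $L$ are rational functions on it. We put
\[
\Phi(P,Q)=\sum_i e_i\,\deg_{C_i}(M^PL^Q),
\]
where the sum is over these components and $\deg_{C_i}$ is the degree of a rational function. Up to normalization this is the total Culler--Shalen seminorm.

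\begin{prop}\label{prop:surgery}
There is an absolute constant $C$ such that for all coprime $P$ and $Q$,
\[
\big|\,2\lambda_{\SL(2,\C)}(K(P,Q))-\Phi(P,Q)\,\big|\le2^{Cc}.
\]
\end{prop}

\begin{proof}
(1) \emph{Local structure.} An irreducible representation $\rho$ sends $\mer$ to a non-scalar matrix. So the matrices in $\SL(2,\C)$ which commute with $\rho(\mer)$ are the $\alpha I+\beta\rho(\mer)$ with $\alpha^2+\alpha\beta\tr\rho(\mer)+\beta^2=1$, and they form a smooth curve.

Split the knot exterior along a surface of genus $g\geq2$ into a handlebody and a compression body, the latter with fundamental group $\Z^2*F_{g-1}$. Near $\rho$, the character schemes of the surface, the handlebody and the compression body are smooth, of dimensions $6g-6$, $3g-3$ and $3g-2$. Hence $\cX$ is locally cut out by $3g-3$ equations in a smooth variety of dimension $3g-2$.

Write $\rho(\mer^P\lon^Q)=\alpha I+\beta\rho(\mer)$, where $\alpha$ and $\beta$ are regular functions on $\cX$. Near a character of $K(P,Q)$, the character scheme of the filling is given by the single equation $\beta=0$. At an isolated point $\chi$ of that scheme, $\cX$ is therefore a complete intersection curve. By \cite[Appendix A.2 and Example 1.2.3]{Fu}, the length at $\chi$ is
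\[
\sum_i e_i\sum_x\operatorname{ord}_x\beta,
\]
where $x$ runs over the points above $\chi$ in the normalization of $X_i$.

\smallskip
(2) \emph{Bounds independent of $P$ and $Q$.} The Wirtinger presentation defines the representation scheme by quadratic equations in $O(c)$ variables. By B\'ezout's inequality with multiplicities \cite[Section 3]{BM}, the sum over its components of the degree times the generic length is $2^{O(c)}$. The character variety is its image under the traces of words of length at most three. So $\sum e_i$ and the total degree of the character variety are $2^{O(c)}$.

In these coordinates the trace of a word of length $O(c)$ is a polynomial of degree $O(c)$, and the reducible characters are cut out by polynomials of bounded degree. Call a point of $C_i$ \emph{exceptional} if $M=\pm1$ there, or if it lies over an ideal point, a reducible character, or a point of another component. By B\'ezout's inequality again and the Riemann--Hurwitz formula, the following are all $2^{O(c)}$: the genus of $C_i$, the degrees of $M$ and $L$, and the number of exceptional points.

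\smallskip
(3) \emph{The contribution of $X_i$.} Suppose first that $\tr\mer\not\equiv\pm2$ on $X_i$. Put $\xi=M^PL^Q$, so that $\beta=(\xi-\xi^{-1})/(M-M^{-1})$ on $C_i$. If $\xi$ is locally constant, then $X_i$ contains no isolated character of the filling, and it contributes nothing to $\Phi$.

Otherwise the contribution of $X_i$ to $2\lambda_{\SL(2,\C)}$ is $e_i$ times a sum over points of $C_i$. A non-exceptional zero of $\xi-1$ contributes its order. An exceptional zero contributes between $0$ and its order. The orders of all the zeros add up to $\deg\xi$. A zero of order $r$ is a zero of order $r-1$ of
\[
d\xi/\xi=P\,dM/M+Q\,dL/L .
\]
This differential has only simple poles, located at zeros and poles of $M$ and $L$, so it has $2^{O(c)}$ zeros counted with multiplicity. The exceptional zeros of $\xi-1$ therefore have total order $2^{O(c)}$.

Suppose finally that $\tr\mer\equiv\pm2$ on $X_i$. Then $\rho(\mer)=\pm(I+J)$ and $\rho(\lon)=\pm(I+\psi J)$, with $J$ nilpotent and $\psi$ a regular function on $X_i$, and $\beta=\pm(P+Q\psi)$. By irreducibility there is a Wirtinger generator $x$ with $\tr(\rho(x)J)\not\equiv0$. So $\psi$ is a ratio of linear combinations of $\tr x$, $\tr x\mer$ and $\tr x\lon$, and it has degree $2^{O(c)}$. The contribution of $X_i$ to $\lambda_{\SL(2,\C)}$ is at most $e_i\deg\psi$.

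Summing over $i$ gives the proposition.
\end{proof}

A pole of $M$ of order $r$ on $C_i$ corresponds to $r$ conjugacy classes of $\F$-representations, all of slope $\operatorname{ord}L/\operatorname{ord}M$. Let $\mu_K(\sigma)$ be the number of classes of slope $\sigma$ obtained in this way, each counted $e_i$ times. The degree of $\xi$ is half the sum of $|\operatorname{ord}\xi|$ over all points of $C_i$, and the covering involution inverts $M$ and $L$. Hence for $Q>0$,
\begin{equation}\label{eq:Phi}
\frac{\Phi(P,Q)}{Q}=C'_K+\sum_\sigma\mu_K(\sigma)\,\Big|\sigma+\frac PQ\Big|
\end{equation}
for a constant $C'_K$. For the knots of Section \ref{sec:sides}, the last assertion of Theorem \ref{thm:types} shows that a representation of non-integral slope lies on a one-dimensional component with $e_i=1$. So for $\sigma\notin\Z$,
\begin{equation}\label{eq:mu}
\mu_K(\sigma)=\sum_{\cB\,:\ \sigma(\cB)=\sigma}(1-a)\prod_{j\in\cA}2k_j .
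\end{equation}

\subsection{Fillings with small triangulations}

We want to read $\mu_K(\sigma)$ from fillings with $-P/Q$ exponentially close to $\sigma$. One can triangulate $K(P,Q)$ in time polynomial in $c$ and in the sum of the partial quotients of $|P/Q|$, by triangulating the exterior and attaching a layered solid torus \cite{JS}. So we first move $\sigma$ close to a badly approximable number. We do this by adding columns to the knot.

\begin{thm}\label{thm:casson}
It is \#P-hard to compute $\lambda_{\SL(2,\C)}(\Sigma)$ from a triangulation of $\Sigma$, even when $\Sigma$ is restricted to closed hyperbolic rational homology spheres obtained by surgery on a pretzel knot.
\end{thm}

\begin{proof}
Take the list constructed in Section \ref{subsec:unit}, and denote it now by $l_1,\dots,l_{n_0}$. Let $\Delta$ be the product of the primes $\pi_x$, $d_E$ and $d_*$. Fix $b$ with $2\le b\le n_0$. It suffices to find, modulo $\varpi$, the number of exact covers whose blocks leave out exactly $b$ entries of the list.

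\smallskip
(1) \emph{Additional columns.} Let $q_1,\dots,q_r$ be the first $r$ primes and let $R$ be their product. The number $r$ is chosen in step (2). Put
\[
\bar n=n_0+r+1+\sum q_j,\qquad G=4\bar n^3,\qquad G'=G\Big(1+\sum l_j\Big).
\]
Let $0\le i<R$. By the Chinese remainder theorem, $r+i/R$ is a sum of fractions $1/l$ with $l\in\{1,q_1,\dots,q_r\}$, in which $1/q_j$ occurs fewer than $q_j$ times and $1$ occurs between $1$ and $r$ times. Replacing one term $1$ by $\frac12+\frac12$ if necessary, we may assume that the number of terms is even.

Let $K$ have the \emph{old} columns $k_j=Gl_j$, and one \emph{new} column $k=G'l$ for each term $1/l$. There are at most $\bar n$ of these columns, so Lemma \ref{lem:read} applies. Put
\[
a_0=\frac1{2G}\sum_{x\in V}\frac1{\pi_x},\qquad a'=\frac{r+i/R}{2G'},\qquad F(y)=\frac{2(b-1)^2}{1-y},\qquad \sigma_W=4W-F(a_0+a'),
\]
where $W$ runs over the multiples of $G$ with $0\le W<G'$. On the interval $0\le y\le1/8\bar n^2$, the derivative of $F$ lies between $2(b-1)^2$ and $3(b-1)^2$.

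A type with $W<G'$ has all the new columns in $\cA$. So Lemma \ref{lem:read}, Lemma \ref{lem:cover} and \eqref{eq:mu} give
\[
\sum_W\mu_K(\sigma_W)=(1-a_0-a')\,(2G)^{n_0-b}\Big(\prod_{\text{new}}2k\Big)\sum_{\mathcal C}\ \prod_{E\in\mathcal C}\Pi_E\,d_E^{\,c_E+1},
\]
where $\mathcal C$ runs over the exact covers which we want to count. Each of the last products is congruent to $1$ modulo $\varpi$, and the factors in front are known. It therefore suffices to compute each $\mu_K(\sigma_W)$.

Put $\varepsilon=(b-1)^2/(G\Delta)$. The part of $a$ coming from the old columns is a multiple of $1/(2G\Delta)$. By Lemma \ref{lem:read}, the interval $(\sigma_W-\varepsilon,\sigma_W+\varepsilon)$ contains no integer, and it contains no slope of $K$ other than possibly $\sigma_W$.

\smallskip
(2) \emph{The choice of $r$ and $i$.} Put $H=8G'$ and $\varepsilon'=\varepsilon/(H+4)^6$. We have $R\geq2^r$, while $H$ is polynomial in $r$ and in the size of the instance. So we can choose a polynomially bounded $r$ with $R\geq16\Delta(H+4)^6$.

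As $i$ runs from $0$ to $R-1$, the number $F(a_0+a')$ crosses an interval of length at least $1/2G'$, in steps of length at most $2\varepsilon\Delta/R\le\varepsilon'/8$. This interval contains a number $\eta=(h+\sqrt2)/2G'$ with $h\in\Z$. By bisection we find $i$ with $|F(a_0+a')-\eta|\le\varepsilon'/8$. This fixes the knot $K$.

Now fix $W$, and put $\xi=4W-\eta$, so that $|\xi-\sigma_W|\le\varepsilon'/8$. Since $|\sqrt2-p/q|\geq1/4q^2$ for all fractions $p/q$, we have $|\xi-p/q|\geq1/Hq^2$. Thus the integer part of $\xi$ is polynomially bounded, and its other partial quotients are at most $H$.

\smallskip
(3) \emph{Three fillings.} Let $Q_j$ be the denominators of the convergents of $\xi$, so that $Q_{j+1}\le(H+1)Q_j$. Increasing the $(j+1)$-st partial quotient by $2$ moves $\xi$ by an amount between $2/\big((H+4)Q_j\big)^2$ and $1/Q_j^2$, in a direction which alternates with $j$. Do this for the first $j$ with $Q_j^2\geq2/\varepsilon$, and separately for the next $j$. We get numbers $\xi_-<\xi<\xi_+$ with
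\[
\varepsilon'\le|\xi_\pm-\xi|\le\varepsilon/2,
\]
whose partial quotients after the integer part are at most $H+2$.

Let $x_-$, $x_0$ and $x_+$ be the first convergents of $\xi_-$, $\xi$ and $\xi_+$ whose denominators exceed $16\cdot2^{Cc}/\varepsilon'$. Here $c$ is the number of crossings of the diagram of $K$, and $C$ is the constant of Proposition \ref{prop:surgery}. Write each of them as $-P/Q$ with $Q>0$. The sums of their partial quotients are polynomially bounded, so the three manifolds $K(P,Q)$ can be triangulated in polynomial time. They are rational homology spheres, since $P\neq0$. They are hyperbolic, since $Q>8$ and two exceptional slopes of a hyperbolic knot are at distance at most $8$ \cite{LM}.

By Proposition \ref{prop:surgery}, the Casson invariants of these manifolds give the function \eqref{eq:Phi} of $x=-P/Q$ at $x_-$, $x_0$ and $x_+$ with error less than $\varepsilon'/16$. On $[x_-,x_+]$ this function is $\mu_K(\sigma_W)\,|x-\sigma_W|$ plus an affine function. We have
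\[
|x_0-\sigma_W|\le\varepsilon'/4,\qquad |x_\pm-\sigma_W|\geq3\varepsilon'/4 .
\]
So at $x_0$ the function $|x-\sigma_W|$ lies below its chord over $[x_-,x_+]$ by a known amount, which is at least $\varepsilon'/2$. We know the corresponding amount for \eqref{eq:Phi} with error less than $\varepsilon'/8$. The quotient gives the integer $\mu_K(\sigma_W)$ with error less than $1/4$, and hence exactly.
\end{proof}

\section{Further Examples}\label{sec:examples}

\subsection{The $7_4$ knot}

The knot $P(-1,5,5)$ is the two-bridge knot $7_4$. Here $n=2$ and $k_1=k_2=2$, and the only type is $\cB=\{1,2\}$. Theorem \ref{thm:types} gives one representation of this type, of slope $16-2=14$. This agrees with the boundary slopes of $7_4$, which are $0$, $8$ and $14$ up to a common sign.

\subsection{The knot $P(-1,33,33,33,33)$}

Here $n=4$ and $k_j=16$, so the knot is separated. The type with $b=4$ has integral slope. Theorems \ref{thm:types} and \ref{thm:length} give all the sides of non-integral slope.
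\begin{center}
\begin{tabular}{c|c|c|c|c}
$b$ & $a$ & $\sigma$ & $\mu_K(\sigma)$ & $\ell_K(\sigma)$\\ \hline
$3$ & $1/32$ & $5696/31$ & $124$ & $31$\\
$2$ & $1/16$ & $1888/15$ & $5760$ & $495$
\end{tabular}
\end{center}
The last two columns differ because permuting the variables $s_j$ of equal columns changes the character but does not change $L$.

\end{document}
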